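# Hopping transport at the edge of the Mott regime: exact transition temperature and an infinite-order singularity in the Random Resistor Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a disordered material with a finite band of localized states, Variable Range Hopping gives way to Nearest Neighbor Hopping on heating. The transition is usually located with a fitting threshold or described by an interpolation formula. Here we determine how the Mott regime ends in the full Random Resistor Network with randomly placed sites, in every dimension $d\ge2$. The percolation exponent, which fixes the conductivity at strong localization, obeys Mott's law exactly up to an explicit temperature $T_c$ and exceeds it at all higher temperatures. The transition is of infinite order. With $L=\ln[T_c/(T-T_c)]$, the relative excess is

$$\exp\Big\{-\frac{(d+1)L^2+(d+3)L\ln L}{2\ln2}+O(L)\Big\}.$$

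The singularity arises because a state near the highest usable energy can complete a path only through a chain of hops whose lengths at most double at each step. The result is proved analytically and holds for flat and power-law densities of states.

## I. INTRODUCTION

Conduction between localized states is commonly described by the Miller–Abrahams Random Resistor Network (RRN) [1]. Two regimes are distinguished. At high temperature, Nearest Neighbor Hopping (NNH) gives an Arrhenius law. At low temperature, Variable Range Hopping (VRH) gives Mott's law, $\ln\sigma\simeq-(T_0/T)^{1/(d+1)}$ [2]. Both follow from percolation theory [3,4]. Faggionato has proved the Mott limit with its constant [5], using percolation results obtained with Mimun [6] and Hartarsky [7].

The passage between the two regimes is less well understood. Toral-Lopez, Marian and Fiori [8] simulated it in the RRN and showed that it depends on the localization length and on the distribution of sites. They defined the transition temperature by a threshold on the error of a linear fit, and interpreted it with a two-site model. Qin *et al.* [9] then proposed an integral formula that interpolates smoothly between the two laws. The classical scaling argument [3–5] shows that the percolation exponent follows Mott's law as long as the usable energy window lies inside the band. It does not say whether the law fails as soon as the window reaches the band edge, or how it fails.

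In this work we answer both questions. The Mott regime ends exactly at that temperature, through an essential singularity that we determine up to powers of $T-T_c$. To our knowledge this singularity has not been identified before. We convert local estimates into a shift of the percolation threshold by the enhancement method of Aizenman and Grimmett [10], which was developed for continuum models in Refs. [11,12]. The new ingredients are matching upper and lower bounds on the probability that a band-edge state is needed for conduction.

## II. METHODS

### A. The Random Resistor Network model

The sites form a Poisson process of density $n$ in $d\ge2$ dimensions. Their energies, measured from the Fermi level, are independent, with density proportional to $|\varepsilon|^\alpha$ on $[-W/2,W/2]$. The case $\alpha=0$ is the flat band of Ref. [8], and $\alpha>0$ describes a soft gap. Sites at distance $r_{ij}$ are joined by the conductance

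$$G_{ij}=G_0e^{-\eta_{ij}},\qquad \eta_{ij}=\frac{2r_{ij}}{\xi}+\frac{|\varepsilon_i|+|\varepsilon_j|+|\varepsilon_i-\varepsilon_j|}{2k_BT},\tag{1}$$

where $\xi$ is the localization length. The percolation exponent $\eta_c$ is the infimum of the values $\eta$ for which the bonds with $\eta_{ij}<\eta$ form an infinite cluster.

Measure lengths in units of $\xi\eta/2$ and energies in units of $k_BT\eta$, and write a site as $u=(x_u,e_u)$. The sites then have intensity $\lambda\nu$ on $|e|\le b$, where

$$\nu(du)=\tfrac{\alpha+1}{2}|e|^\alpha\,dx\,de,\qquad b=\frac{W}{2k_BT\eta},\qquad \lambda b^{\alpha+1}=n\Big(\frac{\xi\eta}{2}\Big)^d.\tag{2}$$

With $e^\pm=\max(\pm e,0)$, two sites are *linked* when

$$|x_u-x_v|+\max(e_u^+,e_v^+)+\max(e_u^-,e_v^-)<1.\tag{3}$$

We call $h_u=1-|e_u|$ the *reach* of $u$. A link is always shorter than both reaches. For energies of equal sign this condition is also sufficient.

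Let $\Lambda(b)\in(0,\infty)$ be the critical value of $\lambda$ [6], and let $\Lambda_0=\Lambda(1)$, a number depending only on $d$ and $\alpha$. Three properties follow from Eq. (3):

- $\Lambda$ is nonincreasing, because adding sites helps percolation.
- $\Lambda(b)=\Lambda_0$ for $b\ge1$, because sites with $|e|\ge1$ are isolated.
- $b^{\alpha+1}\Lambda(b)$ is nondecreasing, because shrinking all energies by a common factor only adds links.

Hence $\Lambda$ is continuous, and

$$\Lambda_0\le\Lambda(b)\le\Lambda_0\,b^{-\alpha-1}\qquad(b\le1).\tag{4}$$

By Eq. (2), $\lambda/\Lambda(b)$ is continuous and strictly increasing in $\eta$. It equals 1 exactly at $\eta_c$.

### B. A finite network with a tunable band edge

Fix a small $s>0$ and set

$$L=\ln\frac1s,\qquad \gamma=\frac{d+3}{2},\qquad \Phi(s)=\frac{(d+1)L^2+(d+3)L\ln L}{2\ln2}.\tag{5}$$

Give intensity $\lambda\nu$ to the *core* $h\ge s$ and intensity $\mu\nu$ to the *layer* $s/2\le h<s$. There are no sites of smaller reach. Thus $\mu=0$ corresponds to $b=1-s$, and $\mu=\lambda$ to $b=1-s/2$. We take $\Lambda_0/2\le\lambda\le4\Lambda_0$ and $0\le\mu\le4\Lambda_0$. All constants $C$ and error terms, and the required smallness of $s$, depend only on $d$ and $\alpha$.

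The contacts are fixed sites of zero energy on the grid $(s^2/\sqrt d)\mathbb Z^d$. One is at the origin. The outer contacts occupy all grid points with $|x|\ge N$, where $N\ge10$. Let $\mathcal C_0$ and $\mathcal C_N$ be the sets of sites connected to the origin and to the outer contacts. Let $A$ be the event that these sets meet, and let $\theta_N(\lambda,\mu)=P(A)$.

Every site with $|x|\ge N$ is linked to an outer contact. So $A$ depends only on a bounded region, and $\theta_N$ tends, as $N\to\infty$, to the probability that the origin has an infinite cluster when the outer contacts are absent. This limit is positive exactly when the network percolates, since a zero-energy site has all the links of any other site at the same position.

A trial site $v$ is *pivotal* if $A$ fails but holds once $v$ is added. We use three standard facts about Poisson processes [13]: the multivariate Mecke formula, the Harris inequality for increasing events, and Russo's formula,

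$$\partial_\lambda\theta_N=\int_{\rm core}P(v\text{ pivotal})\,\nu(dv),\qquad \partial_\mu\theta_N=\int_{\rm layer}P(v\text{ pivotal})\,\nu(dv).\tag{6}$$

Both derivatives will be compared with

$$I=\int P(M_z)\,dz,$$

where $M_z$ is the event that $A$ fails and both $\mathcal C_0$ and $\mathcal C_N$ have a site in the ball $B(z,2)$.

### C. The two-tip model

A site of reach $s$ is usually useless, because its neighbors are linked to each other directly. We now quantify the exceptions.

Let $v$ be a pivotal layer site. By symmetry, take $e_v>0$. A shortest path from the origin to the outer contacts passes through $v$, and no two nonconsecutive sites on it are linked. We explore this path outward from $v$, keeping one *tip* on each side. The tips $u,u'$ are never linked. Define their *gap* by

$$g=|x_u-x_{u'}|+e_u^-+e_{u'}^-.$$

Equation (3) gives two rules.

1. If $e_u>0$ and $u$ is linked to $u''$, then $|x_u-x_{u''}|+e_{u''}^-<h_u$.
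2. If $u,u'$ are not linked and $g<1$, the tip of higher energy has $e\ge1-g>0$, and so has reach at most $g$.

The first tips are the two neighbors of $v$, so $g<2s$ by rule 1. At each step, replace the tip $u$ of higher energy by the next site $u''$ on the path. This site exists because the endpoints have zero energy. The new gap satisfies

$$g'<g+h_u\le2g.\tag{7}$$

We can therefore make $K=\lfloor\log_2(1/s)\rfloor-2$ steps, with $g\le1/2$ throughout and without leaving $B(x_v,1)$.

Call a tip *frozen* if its energy is at most zero. A frozen tip is never replaced. By rule 2, at most one frozen tip appears.

Let $\mathcal K_v$ be the event that there is a *chain*, meaning a sequence of $K+2$ distinct sites with the following properties. The first two satisfy $|x_u-x_v|+e_u^-<s$. Each step replaces a positive-energy tip $u$ by a site $u''$ with $|x_u-x_{u''}|+e^-_{u''}<h_u\le g$. At most one site is frozen. This event depends only on the sites in $B(x_v,1)$, and it occurs whenever $v$ is pivotal.

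**Lemma 1.** $P(\mathcal K_v)\le e^{-\Phi(s)+CL}$.

*Proof.* We bound the expected number of chains by the Mecke formula. The gap does not depend on positive energies, so the energy of a positive site can be integrated at the step where that site is replaced. A *state* consists of the positions of the tips and the energy of the frozen tip, if there is one. Let $F_j$ be the total weight of $j$ further steps from a given state, with $F_0=1$.

Write $r=|x_u-x_{u'}|$ and $\varrho=g'/(2g)\le1$. Call the state *aligned* if $r\ge g/3$. A state with no frozen tip has $r=g$ and is aligned.

An *ordinary* step creates a positive site at $x_u+y$. Its weight is at most $C\,dh\,dy$ on $|y|<h\le g$, which totals at most $Cg^{d+1}$. Let $\vartheta$ be the angle between $y$ and $x_u-x_{u'}$, and let $r'$ be the new separation. Since $r+|y|+r'\le4g$,

$$2g-g'=(g-|y|)+(r+|y|-r')\ge(g-|y|)+\frac{r|y|}{2g}(1-\cos\vartheta).$$

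In an aligned state this implies

$$1-\varrho\ge\frac{g-|y|}{4g}+\frac{1-\cos\vartheta}{12}.$$

Now use $\varrho^m\le e^{-m(1-\varrho)}$. The $h$ integral gives $g-|y|$. The radial integral then gives at most $Cg^{d+1}(m+1)^{-2}$, and the angular integral at most $C(m+1)^{-(d-1)/2}$. Thus, from an aligned state,

$$\int\varrho^m\,dh\,dy\le Cg^{d+1}(m+1)^{-\gamma}.\tag{8}$$

From any state, an ordinary step with $\varrho\ge3/4$ ends in an aligned state, because $r'\ge g'-g\ge g'/3$.

A step that creates a frozen site has total weight at most $Cs^{-2d}g^{d+1}$. This includes the contacts, since a ball of radius $h\ge s/2$ contains at most $Cs^{-2d}h^d$ grid points.

We claim that, for $j\le K$,

$$F_j\le C_1^{\,j}\,2^{(d+1)j(j-1)/2}\,(j!)^{-\gamma}\,g^{(d+1)j}\,\phi_j,\tag{9}$$

where

$$\phi_j=\begin{cases}1&\text{aligned, with a frozen tip},\\ (j+1)^\gamma&\text{not aligned},\\ s^{-2d}(K+1)^{2\gamma}&\text{no frozen tip.}\end{cases}$$

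Put $m=(d+1)(j-1)$. By induction, it suffices to show that the one-step integral of $\varrho^m\phi_{j-1}$, with $\phi_{j-1}$ taken in the new state, is at most $Cg^{d+1}j^{-\gamma}\phi_j$. There are three contributions.

- Ordinary steps to aligned states satisfy the bound by Eq. (8) if the initial state is aligned. Otherwise they satisfy it because $j^{-\gamma}\phi_j\ge1$.
- Ordinary steps to nonaligned states contribute at most $Cg^{d+1}(3/4)^mj^\gamma\le Cg^{d+1}j^{-\gamma}$.
- Freezing steps start from a state with no frozen tip, and contribute at most $Cs^{-2d}g^{d+1}j^\gamma$. This is within the bound because $j\le K$.

This proves Eq. (9).

The choice of the first two tips, the energies of the last two, and $\phi_K$ together contribute at most $e^{CL}$. The initial gap is below $2s\le2^{-K-1}$. Therefore

$$\ln P(\mathcal K_v)\le-\tfrac12(d+1)K^2\ln2-\gamma K\ln K+CL.$$

Inserting $K=L/\ln2+O(1)$ completes the proof. ∎

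## III. RESULTS

### A. Temperature and order of the transition

Define

$$p=\frac{\alpha+1}{d+\alpha+1},\qquad \eta_*=\frac2\xi\Big(\frac{\Lambda_0}{n}\Big)^{1/d},\qquad T_0=T_c\,\eta_*^{1/p},$$

$$k_BT_c=\frac{W}{2\eta_*}=\frac{W\xi}{4}\Big(\frac{n}{\Lambda_0}\Big)^{1/d}.\tag{10}$$

**Theorem.** *For $d\ge2$ and $\alpha\ge0$,*

$$\eta_c=(T_0/T)^p\,R(T/T_c),\tag{11}$$

*where the continuous function $R$ depends only on $d$ and $\alpha$. Moreover:*

*(a) $R=1$ for $T\le T_c$, and $R>1$ for every $T>T_c$.*

*(b) As $\tau=T/T_c-1\downarrow0$,*

$$\ln(R-1)=-\frac{(d+1)\ln^2\frac1\tau+(d+3)\ln\frac1\tau\,\ln\ln\frac1\tau}{2\ln2}+O\Big(\ln\frac1\tau\Big).\tag{12}$$

*(c) As $n\xi^d\to0$ at any fixed $T/T_c$, the conductivity obeys*

$$\ln\frac{\sigma}{G_0n^{(d-2)/d}}=-\eta_c\,[1+o(1)].$$

The scaling form and the identity $R=1$ below $T_c$ are the classical part, and (c) is an application of Refs. [5–7]. The new statements are the strict inequality in (a) and Eq. (12).

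The excess $R-1$ vanishes faster than every power of $\tau$, and the two displayed terms do not depend on $\alpha$. At the other end of the crossover, Eq. (1) gives $\eta_\infty\le\eta_c\le\eta_\infty+W/k_BT$, where $\eta_\infty$ is the threshold of the distance term alone. For $T\gg T_c$ the exponent therefore approaches the NNH value.

We prove the theorem in Secs. III B–E.

### B. Upper bounds on the influence of a site

**Lemma 2.** $\partial_\lambda\theta_N\le I$ *and* $\partial_\mu\theta_N\le e^{-\Phi(s)+CL}I$.

*Proof.* A pivotal site at position $z$ is linked to both clusters, so $M_z$ occurs. Equation (6) gives the first bound.

Now let $v$ be a pivotal layer site at $z$, and delete all random sites in $B(z,1)$. Then $A$ still fails. Follow the connecting path from either end, and stop just before its first deleted site or $v$. The site reached lies in $B(z,2)$. So the remaining configuration belongs to $M_z$.

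This event is independent of $\mathcal K_v$. Its probability is at most $CP(M_z)$, since $B(z,1)$ contains no random site with probability at least $1/C$. Hence

$$P(v\text{ pivotal})\le C\,P(\mathcal K_v)\,P(M_z).$$

Lemma 1 and Eq. (6) give the second bound. ∎

### C. Lower bounds from doubling bridges

**Lemma 3.** $\partial_\lambda\theta_N\ge e^{-CL}I$ *and* $\partial_\mu\theta_N\ge e^{-\Phi(s)-CL}I$.

*Proof.* We first separate the two clusters and then build a bridge between them.

*Step 1: separating the clusters.* Suppose that every configuration in an event $E_1$ can be brought into $E_2$ by deleting some sites in a fixed region of total intensity $m$. Summing over the deleted subset with the Mecke formula gives

$$P(E_1)\le\sum_{k\ge0}\frac{m^k}{k!}P(E_2)=e^mP(E_2).\tag{13}$$

Choose grid points $a,a'$, a sign $\pm$, and an ordering $(\mathcal X,\mathcal X')$ of the pair $\mathcal C_0,\mathcal C_N$. Put $\ell=|a-a'|$. Let $E$ be the event that:

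- $A$ fails;
- $\mathcal X$ has a site $w$ within $s^2$ of $a$, with $\pm e_w\ge0$;
- $\mathcal X$ has no site closer than $\ell-s^2$ to $a'$;
- $\mathcal X'$ has a site $w'$ within $s^2$ of $a'$.

Start from a configuration in $M_z$. If $|z|\ge5$, take $\mathcal X'=\mathcal C_N$, choose $w'\in\mathcal C_N$ in $B(z,2)$, and take $a'$ within $s^2$ of it. If $|z|<5$, take $\mathcal X'=\mathcal C_0$ and $a'=0$, with $w'$ the contact at the origin.

In both cases, delete the sites of $\mathcal X$ in $B(a',2)$. None of them is a contact, and $\mathcal X'$ is unaffected. Before the deletion, $\mathcal X$ had a site within distance 7 of $a'$. A path to that site from the contacts of $\mathcal X$ either survives or is first cut after a site within distance 3 of $a'$. So the site $w$ of the new $\mathcal X$ nearest to $a'$ is at distance between 2 and 7. Take $a$ within $s^2$ of $w$.

The new configuration lies in one of $O(s^{-4d})$ events $E$ with $a,a'\in B(z,13)$ and $3/2\le\ell\le8$. All deletions take place in $B(z,7)$. By Eq. (13), one of these events satisfies

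$$P(E)\ge e^{-CL}P(M_z).\tag{14}$$

We fix that event.

*Step 2: the common part of the bridges.* Write $x=a+t\hat n+x_\perp$, where $\hat n=(a'-a)/\ell$ and $x_\perp\perp\hat n$. Let $Z(t)$ be the cell of sites within $s/100$ of $a+t\hat n$ that have $|e|\le s/100$. Its measure is at least $e^{-CL}$.

The *tail* consists of at most 15 cells $Z(t)$, with $t$ running from $1+s/10$ to $\ell$ in steps of at most $1/2$. Sites in consecutive cells are linked. Sites in the last cell are linked to $w'$, because $h_{w'}\ge s/2$. On $E$, every tail cell is farther than 1 from $\mathcal X$, so it has no link to $\mathcal X$.

*Step 3: a short bridge.* By Eq. (3), every trial site $v\in Z(s/5)$ is linked to $w$ and to every site in $Z(1+s/10)$. If $E$ occurs and all tail cells are occupied, this core site $v$ is pivotal.

Adding sites to the tail cells preserves $E$, because it leaves $\mathcal X$ unchanged and can only enlarge $\mathcal X'$. Thus, conditionally on the configuration outside the cells, $E$ is an increasing event. The Harris inequality gives

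$$P(E,\text{ all cells occupied})\ge P(E)\prod_{\rm cells}P(\text{cell occupied}).\tag{15}$$

Each cell lies in the core, so it is occupied with probability at least $\nu(\text{cell})/C$. By Eq. (14), the core integral in Eq. (6), restricted to $x_v\in B(z,14)$, is at least $e^{-CL}P(M_z)$. Integrating over $z$ proves the first bound.

*Step 4: a doubling bridge.* Put $\delta=1/L$. Let $t_1,\dots,t_J$ be a geometric sequence from $t_1=1.1s$ to $t_J=3/4$. Take $J$ minimal such that its ratio $q$ is at most $2-20\delta$. Then $J=L/\ln2+O(1)$.

For $1\le k\le J$, let $S_k$ be the cell of sites with the sign chosen in $E$ and

$$|t-t_k|\le\delta t_k,\qquad|x_\perp|\le\sqrt\delta\,t_k,\qquad(1-4\delta)t_k\le h\le(1-3\delta)t_k.$$

These cells lie in the core and have $|e|\ge1/4$, so

$$\nu(S_k)\ge\delta^\gamma t_k^{d+1}/C.\tag{16}$$

They have no link to $\mathcal X$. Indeed $\ell-t\ge1/2$ in $S_k$, so $|x-a'|\le\ell-t+|x_\perp|^2$. On $E$, the distance from $x$ to $\mathcal X$ is therefore at least

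$$t-|x_\perp|^2-s^2\ge(1-3\delta)t_k\ge h.$$

Sites in $S_k$ and $S_{k+1}$ are linked. They have the same sign, both reaches are at least $(1-4\delta)t_k$, and their squared distance is at most

$$t_k^2\big[(q-1+3\delta)^2+9\delta\big]\le t_k^2(1-25\delta+289\delta^2)<(1-4\delta)^2t_k^2.$$

Sites in $S_J$ are linked to those in $Z(1+s/10)$, since the left side of Eq. (3) is then $1/2+o(1)$.

Finally, let $S_0$ consist of the layer sites of the same sign that lie within $s/100$ of $a+0.4s\,\hat n$ and have $0.95s\le h<s$. Its measure is at least $e^{-CL}$. Each $v\in S_0$ is closer than $s/2$ to $w$ and closer than $0.95s$ to every site of $S_1$. It is therefore linked to $w$ and to all of $S_1$.

So $v$ is pivotal whenever $E$ occurs and $S_1,\dots,S_J$ and the tail cells are occupied. Equation (15) applies to this larger family of cells for the same reason as before. Since $\sum_k\ln t_k=\frac J2\ln(t_1t_J)$, Eq. (16) gives

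$$\ln\prod_{k=1}^JP(S_k\text{ occupied})\ge-\frac{d+1}{2}JL-\gamma J\ln L-CL=-\Phi(s)-O(L).$$

Integrating over $v\in S_0$, and then over $z$ as in Step 3, proves the second bound. ∎

### D. Shift of the percolation threshold

Lemmas 2 and 3 give, uniformly in $N$,

$$\kappa_-\,\partial_\lambda\theta_N\le\partial_\mu\theta_N\le\kappa_+\,\partial_\lambda\theta_N,\qquad\kappa_\pm=e^{-\Phi(s)\pm CL}.$$

Take $\lambda\in[\Lambda_0/2,2\Lambda_0]$. For small $s$, Eq. (4) places $\Lambda(1-s/2)$ in the interior of this interval. Integrating along the lines $(\lambda+\kappa_\pm t,\lambda-t)$ for $0\le t\le\lambda$ yields

$$\theta_N\big((1+\kappa_-)\lambda,0\big)\le\theta_N(\lambda,\lambda)\le\theta_N\big((1+\kappa_+)\lambda,0\big).$$

Let $N\to\infty$, and let $\lambda$ approach $\Lambda(1-s/2)$ from either side. We obtain

$$1+\kappa_-\le\frac{\Lambda(1-s)}{\Lambda(1-s/2)}\le1+\kappa_+.$$

Now multiply these inequalities for $s,s/2,s/4,\dots$. The product converges to $\Lambda(1-s)/\Lambda_0$ by Eq. (4). Halving $s$ reduces $\kappa_+$ by a factor of at least 2, so the first term determines the order of the result:

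$$\frac{\Lambda(1-s)}{\Lambda_0}-1=e^{-\Phi(s)+O(L)}.\tag{17}$$

By monotonicity, $\Lambda(b)>\Lambda_0$ for every $b<1$.

To return to temperature, put $\eta=R\,(T_0/T)^p$ in Eq. (2). The condition $\lambda=\Lambda(b)$ becomes

$$R^{d+\alpha+1}=\frac{\Lambda(b)}{\Lambda_0},\qquad b=\frac1R\Big(\frac{T_c}{T}\Big)^{1-p}.\tag{18}$$

By Sec. II A, this equation has a unique solution $R\ge1$, which is a continuous function of $T/T_c$. For $T\le T_c$ the solution is $R=1$. For $T>T_c$ we have $b<1$, and therefore $R>1$. This proves Eq. (11) and part (a).

For $T>T_c$, Eq. (4) gives $R\le b^{-p}$. Combining this with Eq. (18),

$$T_c/T\le b\le(T_c/T)^{1-p}.$$

Thus $s=1-b$ lies between two constant multiples of $\tau$ as $\tau\downarrow0$. Multiplying $s$ by a bounded factor changes $\Phi$ by $O(L)$, so Eq. (17) proves part (b).

### E. From the percolation exponent to the conductivity

We use three results from the literature.

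1. The infinite-volume conductivity exists. It is the infimum of the dissipated power per unit volume over trial potentials of the form $x_1$ plus a bounded, translation-covariant correction [5].
2. For the network of Eq. (3) with $\lambda<\Lambda(b)$, the diameter of the cluster of a typical site has an exponentially decaying tail [6, Theorem 1].
3. Consider a marked Poisson graph whose connection rule is translation invariant, of finite range, cubically symmetric and irreducible. Above its critical intensity, unit conductances on its links give a strictly positive conductivity [7, Sec. 2].

Irreducibility means that almost any two sites can be connected with positive probability. It holds here after the isolated sites with $|e|\ge1$ are discarded, because every other site links to sites of nearly zero energy.

Use the reduced units with $\eta=\eta_c$, and set $G_0=1$. At fixed $T/T_c$, the law of the sites and the ratios $\eta_{ij}/\eta_c$ do not depend on $n\xi^d$. The length unit is a fixed multiple of $n^{-1/d}$, and $\eta_c\to\infty$ as $n\xi^d\to0$.

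For $\beta>1$, the bonds with $\eta_{ij}<\beta\eta_c$ are strictly supercritical by Sec. II A. Result 3 and Rayleigh monotonicity give $\sigma\ge C_\beta^{-1}e^{-\beta\eta_c}$.

For $\beta<1$, these bonds are strictly subcritical. Choose the trial potential that is constant on each of their clusters and equals the first coordinate of its barycenter. Only bonds with $\eta_{ij}\ge\beta\eta_c$ dissipate, and for $\eta_c\ge1$ they satisfy

$$G_{ij}\le e^{-\beta(\eta_c-1)}e^{-|x_i-x_j|}.$$

The potential drop across such a bond is at most its length plus the two cluster diameters. By result 2, the mean dissipation is at most $C_\beta e^{-\beta\eta_c}$. The correction to $x_1$ can be truncated, by dominated convergence, so result 1 gives the same bound for $\sigma$.

Letting $n\xi^d\to0$ and then $\beta\to1$ proves part (c). ∎

### F. Comparison with simulations and fits

Ref. [8] found in one-dimensional chains that the transition temperature grows with the band width and the localization length. For random sites in $d\ge2$, Eq. (10) shows that it is exactly proportional to both.

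For a flat band in three dimensions, the numerical value $k_BT_0\approx21.2\,W/(n\xi^3)$ [4] corresponds to $\Lambda_0\approx5.3$. Hence

$$k_BT_c\approx0.143\,W\xi\,n^{1/3}.$$

In the two-site model of Ref. [8], the optimal hopping energy equals $W$ at

$$k_BT=\tfrac32(4\pi/3)^{1/3}W\xi\,n^{1/3}\approx2.42\,W\xi\,n^{1/3}.$$

This has the correct scaling but is about 17 times higher.

The network fitted in Ref. [8] to Al-doped 4H-SiC has $n=4.5\times10^{19}\,\mathrm{cm^{-3}}$, $\xi=0.3197$ nm and an energy span of $0.1$ eV. Taking the span as $W$ gives $T_c\approx19$ K and $\eta_*\approx31$.

Mott-like data above $T_c$ do not conflict with this, because the deviation sets in very slowly. Let $T_\epsilon$ be the lowest temperature at which $R=1+\epsilon$. Inverting Eq. (12) gives, as $\epsilon\to0$,

$$\frac{T_\epsilon-T_c}{T_c}=\exp\left[-(1+o(1))\sqrt{\frac{2\ln2}{d+1}\ln\frac1\epsilon}\right].\tag{19}$$

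A transition temperature defined by such a tolerance therefore lies above $T_c$, and approaches it more slowly than any power of the tolerance.

## IV. CONCLUSIONS

We have shown that, in the Random Resistor Network with randomly placed sites, the Mott regime ends at the sharp temperature of Eq. (10), through the infinite-order transition of Eq. (12). Each constant in the singularity has a geometric origin. The factor $\ln2$ comes from the maximal growth of the gap between two unlinked sites. The factor $d+1$ is the dimension of position–energy space. The factor $d+3$ counts the small phase space available to hops that nearly double the gap.

The singularity belongs to the percolation exponent, and so to the conductivity in the limit of strong localization. We make no claim that $\sigma(T)$ is singular at finite $n\xi^d$. We have not computed the constants in the error term of Eq. (12), and the theorem does not cover single chains, regular lattices or interacting electrons.

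## References

[1] A. Miller and E. Abrahams, Phys. Rev. **120**, 745 (1960).

[2] N. F. Mott, Philos. Mag. **19**, 835 (1969).

[3] V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[4] B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, 1984).

[5] A. Faggionato, *Mott's law for the v.r.h. random resistor network and for Mott's random walk*, arXiv:2301.06318; see also arXiv:1712.07980.

[6] A. Faggionato and H. A. Mimun, *Connection probabilities in Poisson random graphs with uniformly bounded edges*, arXiv:1712.07016.

[7] A. Faggionato and I. Hartarsky, *Crossings and diffusion in Poisson driven marked random connection models*, arXiv:2507.03965.

[8] A. Toral-Lopez, D. Marian, and G. Fiori, *Hopping transport regimes and dimensionality transition: a unified Monte Carlo Random Resistor Network approach*, arXiv:2601.01243.

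[9] C. Qin, C. Wang, M. Cheng, and J. Chen, *Integral Variable Range Hopping for Modeling Electrical Transport in Disordered Systems*, arXiv:2601.10226.

[10] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[11] M. Franceschetti, M. D. Penrose, and T. Rosoman, *Strict inequalities of critical values in continuum percolation*, arXiv:1007.3322.

[12] D. Dereudre and M. D. Penrose, *On the critical threshold for continuum AB percolation*, arXiv:1712.04737.

[13] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chaps. 4, 19 and 20.
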